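\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\let\eps\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{growth}{Growth Condition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Ergodicity of the zigzag process without reachability}
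\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bierkens, Roberts and Zitt proved that the zigzag process converges in total variation to its target from every starting point, even with minimal switching rates. We give a short, self-contained proof of this theorem. A time reversal shows that every component of the velocity eventually switches, and the connectedness of $\R^d$ then forces the tail $\sigma$-field to be trivial. No trajectory between prescribed points is constructed, and the theory of Harris chains is not used. The proof also gives more: the potential need only be $\mathcal C^1$, it need not have a nondegenerate local minimum, and the growth condition is weaker.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The zigzag process \cite{BFR19} samples from a density proportional to $e^{-U}$ on $\R^d$ by moving with a velocity in $\{-1,1\}^d$ whose components change sign at random times. It is usually run with the smallest switching rates compatible with the target. These rates vanish on large parts of the state space, so it is not clear that the process explores all of it.

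Bierkens, Roberts and Zitt \cite[Theorem 1]{BRZ19} settled the question. They showed that the process converges in total variation from every starting point if $U$ is $\mathcal C^3$, has a nondegenerate local minimum, and satisfies
\begin{equation}\label{eq:BRZ}
  U(x)\geq c\ln|x|-c' \qquad\text{for some $c>d$ and $c'\in\R$.}
\end{equation}
Their proof begins with a control problem: any two states must be joined by a trajectory that switches only where the rates are positive. This is solved for Gaussian targets, then near the local minimum by approximation, and then globally by a study of communication classes. A submersion lemma provides absolutely continuous components, an induction on the dimension rules out escape to infinity, and the Meyn--Tweedie theory \cite{MT93,MT09} gives the conclusion. Later work on variants of the process follows the same route \cite{SSLD20,VR23}, and \cite{BRZ19} remains the reference for the result in the recent survey \cite{Bie26}.

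The purpose of this paper is to replace all these steps by two changes of variables in the law of a trajectory and a zero--one law. Apart from basic measure theory, the proof uses only the Arzel\`a--Ascoli theorem and the forward and backward convergence theorems for bounded martingales.

\subsection{Preliminaries}\label{sec:preliminaries}

Let $E=\R^d\times\{-1,1\}^d$ and $D=\{1,\dots,d\}$, and let $F_i\theta$ be the vector $\theta$ with the sign of its $i$th entry changed. Throughout the paper, the \emph{potential} $U:\R^d\to\R$ is $\mathcal C^1$ and $e^{-U}$ is integrable. The \emph{switching rates} $\lambda_i:E\to[0,\infty)$ are any continuous functions such that
\begin{equation}\label{eq:rates}
  \lambda_i(x,\theta)-\lambda_i(x,F_i\theta)=\theta_i\,\partial_iU(x),
  \qquad (x,\theta)\in E,\ i\in D.
\end{equation}
The smallest solution, $\lambda_i(x,\theta)=(\theta_i\partial_iU(x))_+$, is called \emph{canonical}.

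The zigzag process is the Markov process $Z_t=(X_t,\Theta_t)$ in which $X$ moves with velocity $\Theta$, and $\Theta$ jumps to $F_i\Theta$ at rate $\lambda_i(Z_t)$. Since $|X_t-X_0|_\infty\leq t$ and the rates are locally bounded, there are finitely many switches in bounded time. We write $\P_z$ for the law of the process started at $z$, and $P_t$ for its transition kernel. The \emph{target} $\pi$ is the probability measure on $E$ proportional to $e^{-U(x)}dx$ times the counting measure in $\theta$. It charges every nonempty open set. It is also invariant, a known fact that we recover in Lemma~\ref{lem:reversal}.

For $z=(x,\theta)$ and $v\in\R^d$ we put $z+v=(x+v,\theta)$ and $U(z)=U(x)$. For $J\subset D$, we denote by $\R^J$ the subspace of $\R^d$ spanned by the basis vectors $e_j$, $j\in J$. Lebesgue measure on a zero-dimensional space is the unit mass. For probability measures, $\tv{\mu-\nu}$ is the supremum of $|\mu(f)-\nu(f)|$ over measurable $f:E\to[0,1]$.

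\begin{definition}[Full switching]
Let $J_t\subset D$ be the random set of components of the velocity that switch at least once during $[0,t]$, and let $J_\infty=\bigcup_tJ_t$. The process is \emph{fully switching} if $\P_z[J_\infty=D]=1$ for every $z\in E$.
\end{definition}

\subsection{What can go wrong}

Two examples from \cite[Section 1.3]{BRZ19}, both with $d=2$ and canonical rates, show what a proof has to use.

\begin{example}[Discontinuous rates]
For $U(x)=\max(|x_1|,|x_2|)$ the process can turn around the origin in one sense forever, and it is not irreducible. This potential is Lipschitz but not $\mathcal C^1$. Continuity of the rates is what drives Lemma~\ref{lem:shift} below.
\end{example}

\begin{example}[A flat direction]
For $U(x)=|x_1-x_2|^{2\alpha}(1+|x_1+x_2|^2)$ with $1/2<\alpha<1$, the gradient vanishes on the diagonal. A process launched along the diagonal never switches, although $e^{-U}$ is integrable. Some control of $U$ at infinity is therefore needed. It enters only in Proposition~\ref{prop:switching}.
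\end{example}

\subsection{Main results}

\begin{growth}
$\displaystyle\lim_{|x|\to\infty}|x|^{d-1}e^{-U(x)}=0$.
\end{growth}

\begin{theorem}[Ergodicity]\label{thm:ergodicity}
If the Growth Condition holds, then the zigzag process is \emph{ergodic}:
\[
  \lim_{t\to\infty}\tv{P_t(z,\cdot)-\pi}=0\qquad\text{for all $z\in E$.}
\]
\end{theorem}

The bound \eqref{eq:BRZ} implies both the integrability of $e^{-U}$ and the Growth Condition, so Theorem~\ref{thm:ergodicity} contains \cite[Theorem 1]{BRZ19}. We deduce it from the following criterion, which requires no growth condition.

\begin{theorem}[Criterion for ergodicity]\label{thm:criterion}
The zigzag process is ergodic if and only if it is fully switching.
\end{theorem}

The law of large numbers that accompanies the theorem in \cite{BRZ19} follows as well.

\begin{corollary}\label{cor}
Under the Growth Condition, the convergence in Theorem~\ref{thm:ergodicity} is uniform on compact subsets of $E$. Moreover, if $z\in E$, $g\in L^1(\pi)$ and $s\mapsto g(Z_s)$ is $\P_z$-almost surely locally integrable, then
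\[
  \lim_{T\to\infty}\frac1T\int_0^Tg(Z_s)\,ds=\pi(g),\qquad\text{$\P_z$-almost surely.}
\]
In particular, the process is positive Harris recurrent.
\end{corollary}

\begin{remark}
The other results of \cite{BRZ19} are not needed here and are not reproved. They are exact reachability and, under stronger assumptions and by means of a Lyapunov function, exponential ergodicity and a functional central limit theorem. Our argument gives no rate of convergence.
\end{remark}

\subsection{Strategy}

Section~\ref{sec:switching} shows that the Growth Condition implies full switching. If some components never switch, the process is confined to an affine subspace that is carried off to infinity at constant speed. By time reversal, the weight $e^{-U}$ restricted to this moving subspace dominates the law of the confined process, provided that it does so initially. The weight within reach tends to zero, so confinement is impossible.

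Section~\ref{sec:ergodicity} shows that full switching implies ergodicity. A small displacement of the starting point can be undone by shifting the first switching time of each component. Hence the conditional probability of a tail event, given the state at time $n$, is a continuous function of that state, uniformly in $n$. Any limit of these functions is continuous and takes only the values $0$ and $1$. It therefore does not depend on the position, and a single switch shows that it does not depend on the velocity.

Several ingredients come from earlier work. Three ideas appear in \cite{BRZ19}: perturbing the times of a trajectory along which all components switch (Lemma 8 there, following \cite{BH12,BLMZ15}), combining invariance with connectedness (Proposition 3), and using the growth of $U$ to control the mass of affine subspaces (Proposition 4). The closest precedent for Section~\ref{sec:ergodicity} is a note of Hairer \cite{Hai05}, who derives unique ergodicity and controllability of certain diffusions from the strong Feller property, an invariant measure of full support, and connectedness. The zigzag process is not strong Feller. Our substitute, Lemma~\ref{lem:continuity}, is in the spirit of the asymptotic strong Feller property \cite{HM06} and of eventual continuity in total variation \cite{LL25}. The link between the tail $\sigma$-field and convergence in total variation is classical \cite{BF64}. For time reversal and path densities of piecewise deterministic processes, see \cite{LP13,CPS25}. What we add is the domination on moving subspaces, and the observation that full switching alone yields a zero--one law.

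\section{Switching}\label{sec:switching}

\subsection{The law of a trajectory}

Fix $t>0$. A \emph{control} is a pair $\bu=(\bi,\bs)$, where $\bi=(i_1,\dots,i_n)\in D^n$ for some $n\geq0$ and $\bs$ belongs to the open simplex $\Delta_n=\{0<s_1<\dots<s_n<t\}$. We put $J(\bu)=\{i_1,\dots,i_n\}$, and $d\bu$ stands for summation over $n$ and $\bi$ together with Lebesgue integration over $\bs$.

Given $z=(x,\theta)$, let $(x(r),\theta(r))_{0\leq r\leq t}$ be the trajectory that starts at $z$ and switches component $i_k$ at time $s_k$. Its successive velocities are $\theta^0=\theta$ and $\theta^k=F_{i_k}\theta^{k-1}$, and it ends at
\begin{equation}\label{eq:endpoint}
  \Phi_\bu(z)=\Big(x+t\theta^n+\sum_{k=1}^ns_k(\theta^{k-1}-\theta^k),\ \theta^n\Big).
\end{equation}
Multiplying the conditional densities of the successive switches by the probability of no further switch, we see that the random control followed by the process on $[0,t]$ has density
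\begin{equation}\label{eq:density}
  p(z,\bu)=\prod_{k=1}^n\lambda_{i_k}\big(x(s_k),\theta^{k-1}\big)\,
  \exp\Big(-\int_0^t\sum_{i\in D}\lambda_i\big(x(r),\theta(r)\big)\,dr\Big)
\end{equation}
with respect to $d\bu$. Thus $\int p(z,\bu)\,d\bu=1$, and for $J\subset D$ and measurable $f\geq0$,
\begin{equation}\label{eq:law}
  \E_z[f(Z_t);\,J_t=J]=\int_{J(\bu)=J}f(\Phi_\bu(z))\,p(z,\bu)\,d\bu .
\end{equation}
These formulas hold for all continuous nonnegative rates, whether or not they satisfy \eqref{eq:rates}. For fixed $\theta$ and $\bi$, the density $p$ is continuous in $(x,\bs)\in\R^d\times\Delta_n$.

\subsection{Two changes of variables}

\begin{lemma}[Shifting the switching times]\label{lem:shift}
Let $z\in E$, $t>0$ and $J\subset D$. There is a function $\delta:\R^J\to[0,1]$, with $\delta(v)\to0$ as $v\to0$, such that for all $v\in\R^J$ and all measurable $f:E\to[0,1]$,
\[
  \E_{z+v}[f(Z_t);\,J_t=J]\geq\E_z[f(Z_t);\,J_t=J]-\delta(v).
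\]
\end{lemma}

\begin{proof}
Let $\bs$ range over all of $\R^n$, extending $\Phi$ by the formula \eqref{eq:endpoint} and $p$ by zero outside $\Delta_n$. Write $z=(x,\theta)$ and suppose that $J(\bu)=J$. For $j\in J$, let $k(j)$ be the first $k$ with $i_k=j$, so that $\theta^{k(j)-1}-\theta^{k(j)}=2\theta_je_j$. Define $\bu^v$ by subtracting $\theta_jv_j/2$ from $s_{k(j)}$ for each $j\in J$. By \eqref{eq:endpoint},
\[
  \Phi_{\bu^v}(z+v)=\Phi_\bu(z).
\]
For each $\bi$, the map $\bu\mapsto\bu^v$ is a translation of $\bs$, so it preserves $d\bu$. Hence, by \eqref{eq:law},
\begin{align*}
  \E_z[f(Z_t);\,J_t=J]-\E_{z+v}[f(Z_t);\,J_t=J]
  &=\int_{J(\bu)=J}f(\Phi_\bu(z))\big(p(z,\bu)-p(z+v,\bu^v)\big)\,d\bu\\
  &\leq\int_{J(\bu)=J}\big(p(z,\bu)-p(z+v,\bu^v)\big)_+\,d\bu=:\delta(v).
\end{align*}
The last integrand is at most $p(z,\bu)$. It vanishes for $\bs\notin\Delta_n$, and for $\bs$ in the open set $\Delta_n$ it tends to zero with $v$, by continuity of $p$. Dominated convergence gives $\delta(v)\to0$.
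\end{proof}

Given $z=(x,\theta)$ and $J\subset D$, define
\[
  S_t=\big\{(y,\eta)\in E:\ y_i=x_i+t\theta_i\text{ and }\eta_i=\theta_i\text{ for all }i\notin J\big\}.
\]
A process started in $S_0$ lies in $S_t$ at time $t$ if $J_t\subset J$. Let $\ell_t$ be the measure on $S_t$ given by Lebesgue measure in $(y_j)_{j\in J}$ and counting measure in $(\eta_j)_{j\in J}$.

\begin{lemma}[Time reversal]\label{lem:reversal}
For all $t>0$ and all measurable $f\geq0$,
\begin{equation}\label{eq:domination}
  \int_{S_0}\E_w[f(Z_t);\,J_t\subset J]\,e^{-U(w)}\,\ell_0(dw)\leq\int_{S_t}f(w')\,e^{-U(w')}\,\ell_t(dw').
\end{equation}
In particular, $\pi$ is invariant.
\end{lemma}

\begin{proof}
Let $\tilde p$ be the density \eqref{eq:density} for the rates $\tilde\lambda_i(y,\eta)=\lambda_i(y,-F_i\eta)$, and let $R(y,\eta)=(y,-\eta)$. Consider the trajectory $(x(r),\theta(r))$ with starting point $w$, control $\bu$ and end point $w'=\Phi_\bu(w)$. Away from switching times, $r\mapsto(x(t-r),-\theta(t-r))$ is the trajectory with starting point $Rw'$ and control
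\[
  \tilde\bu=\big((i_n,\dots,i_1),\,(t-s_n,\dots,t-s_1)\big).
\]
It switches component $i_k$ from the state $(x(s_k),-\theta^k)$, and
\[
  \tilde\lambda_{i_k}\big(x(s_k),-\theta^k\big)=\lambda_{i_k}\big(x(s_k),\theta^{k-1}\big).
\]
So the products in $\tilde p(Rw',\tilde\bu)$ and $p(w,\bu)$ agree. As for the exponentials, \eqref{eq:rates} gives, between switches,
\[
  \sum_i\tilde\lambda_i\big(x(r),-\theta(r)\big)
  =\sum_i\lambda_i\big(x(r),F_i\theta(r)\big)
  =\sum_i\lambda_i\big(x(r),\theta(r)\big)-\frac{d}{dr}U(x(r)).
\]
Integrating over $[0,t]$, we obtain
\[
  e^{-U(w)}\,p(w,\bu)=e^{-U(w')}\,\tilde p(Rw',\tilde\bu).
\]

If $J(\bu)\subset J$, then $\Phi_\bu$ maps $S_0$ onto $S_t$ and carries $\ell_0$ to $\ell_t$, since by \eqref{eq:endpoint} it permutes the velocities and, for each velocity, translates the position. By \eqref{eq:law} and Tonelli's theorem, the left side of \eqref{eq:domination} therefore equals
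\[
  \int_{S_t}f(w')\,e^{-U(w')}\Big(\int_{J(\bu)\subset J}\tilde p(Rw',\tilde\bu)\,d\bu\Big)\,\ell_t(dw').
\]
The inner integral is at most $1$, because $\bu\mapsto\tilde\bu$ preserves $d\bu$. This proves \eqref{eq:domination}. For $J=D$ it reads $\pi P_t\leq\pi$, and since both sides are probability measures they are equal.
\end{proof}

\subsection{Every component switches}

\begin{proposition}\label{prop:switching}
If the Growth Condition holds, then the process is fully switching.
\end{proposition}

\begin{proof}
Suppose that $\P_z[J_\infty=J]>0$ for some $z=(x,\theta)$ and some $J\neq D$, and let $q(w)=\P_w[J_\infty\subset J]$. By the Markov property, for all $w$ and $t$,
\[
  q(w)\geq\P_w[J_t=J_\infty=J]=\E_w[q(Z_t);\,J_t=J].
\]
For $w=z$ the right side is positive once $t$ is large enough. Applying Lemma~\ref{lem:shift} with such a $t$ and $f=q$, we get $q(z+v)>0$ for all $v\in\R^J$ close to $0$. Hence
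\[
  I:=\int_{v\in\R^J,\ |v|_\infty\leq1}q(z+v)\,e^{-U(x+v)}\,dv>0 .
\]
Now let $t>0$ be arbitrary, and let $f$ be the indicator function of $\{(y,\eta):|y-x|_\infty\leq t+1\}$. If $|v|_\infty\leq1$, then $f(Z_t)=1$ under $\P_{z+v}$, so $q(z+v)\leq\E_{z+v}[f(Z_t);\,J_t\subset J]$. Since $J\neq D$, every $(y,\eta)\in S_t$ satisfies $|y-x|\geq t$. Lemma~\ref{lem:reversal} thus gives
\[
  I\leq\int_{S_t}f\,e^{-U}\,d\ell_t\leq2^{|J|}(2t+2)^{|J|}\sup_{|y-x|\geq t}e^{-U(y)} .
\]
As $|J|\leq d-1$, the Growth Condition makes the right side tend to zero as $t\to\infty$. This contradicts $I>0$.
\end{proof}

\section{Ergodicity}\label{sec:ergodicity}

\subsection{Continuity in the starting point}

\begin{lemma}[Eventual continuity]\label{lem:continuity}
Suppose that the process is fully switching. For every $z\in E$ and $\eps>0$, there are an integer $m$ and a neighbourhood $W$ of $z$ such that
\[
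  \tv{P_m(w,\cdot)-P_m(z,\cdot)}\leq\eps\qquad\text{for all $w\in W$.}
\]
\end{lemma}

\begin{proof}
Choose $m\geq1$ with $\P_z[J_m\neq D]\leq\eps/2$. Lemma~\ref{lem:shift} with $J=D$ gives
\[
  P_mf(z)-P_mf(z+v)\leq\eps/2+\delta(v)
\]
for all measurable $f:E\to[0,1]$. Replacing $f$ by $1-f$ bounds the opposite difference, and $\delta(v)\leq\eps/2$ for small $v$.
\end{proof}

\subsection{A zero--one law}

We observe the process at integer times and realize $(Z_n)_{n\geq0}$ as the coordinate process on $E^{\N}$, with shift map $\tau$. Let $\cG_n=\sigma(Z_k:k\geq n)$, and let $\cT=\bigcap_n\cG_n$ be the tail $\sigma$-field.

\begin{proposition}[Zero--one law]\label{prop:zero-one}
Suppose that the process is fully switching, and let $A\in\cT$. Then $\P_\pi[A]\in\{0,1\}$, and $\P_z[A]=\P_\pi[A]$ for every $z\in E$.
\end{proposition}

\begin{proof}
For each $n$ there is a measurable set $A_n$ with $A=\tau^{-n}A_n$. Since $\tau$ is onto, $A_n=\tau^{-m}A_{n+m}$. Let $h_n(z)=\P_z[A_n]$. The Markov property gives
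\[
  h_n=P_mh_{n+m}\quad\text{on $E$},\qquad
  h_n(Z_n)=\P_\pi[A\mid Z_0,\dots,Z_n]\quad\text{$\P_\pi$-almost surely.}
\]
By the first identity and Lemma~\ref{lem:continuity}, the sequence $(h_n)$ is equicontinuous at every point. By the second identity and martingale convergence, $h_n(Z_n)\to\1_A$ almost surely under $\P_\pi$. As $Z_n$ has law $\pi$, it follows that
\begin{equation}\label{eq:levy}
  \pi(h_n)=\P_\pi[A],\qquad \lim_{n\to\infty}\pi\big(h_n(1-h_n)\big)=0 .
\end{equation}
So any pointwise limit $g$ of a subsequence of $(h_n)$ is continuous and satisfies $\pi(g(1-g))=0$. Since $\pi$ has full support, $g$ takes only the values $0$ and $1$. Since $\R^d$ is connected, $g(x,\theta)=g(\theta)$ depends on the velocity alone.

By the Arzel\`a--Ascoli theorem such a limit exists, say $g=\lim_kh_{n_k}$. Then $P_1g=\lim_kh_{n_k-1}$ is another one, so it too takes only the values $0$ and $1$. This means that, for every $z$, the random variable $g(\Theta_1)$ is $\P_z$-almost surely constant.

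Fix $\theta$ and $i$. Because $e^{-U}$ is integrable, there is an $x$ with $\partial_iU(x)\neq0$. By \eqref{eq:rates}, after exchanging $\theta$ and $F_i\theta$ if necessary, we have $\lambda_i(x,\theta)>0$. By \eqref{eq:density}, the process started at $(x,\theta)$ has a positive probability of making no switch in $[0,1]$, and a positive probability of making exactly one, in component $i$. Hence $g(\theta)=g(F_i\theta)$.

Thus $g$ is constant, and \eqref{eq:levy} gives $\P_\pi[A]=\pi(g)\in\{0,1\}$. Finally, $h_0(z)=\P_z[A]$ is a continuous function with values in $[0,1]$ whose $\pi$-integral is $0$ or $1$. It is therefore equal to this integral everywhere.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that the process is fully switching, and fix $z$. Let $\Q=(\P_z+\P_\pi)/2$, and let $\xi$ be the bounded density of $\P_z-\P_\pi$ with respect to $\Q$. Proposition~\ref{prop:zero-one} says that $\E_\Q[\xi\mid\cT]=0$. For measurable $f:E\to[0,1]$, we have $P_nf(z)-\pi(f)=\E_\Q[\xi f(Z_n)]$, and $f(Z_n)$ is $\cG_n$-measurable. Backward martingale convergence then gives
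\[
  \tv{P_n(z,\cdot)-\pi}\leq\E_\Q\big|\E_\Q[\xi\mid\cG_n]\big|
  \longrightarrow\E_\Q\big|\E_\Q[\xi\mid\cT]\big|=0 .
\]
Since $\pi$ is invariant, $\tv{P_t(z,\cdot)-\pi}$ is nonincreasing in $t$, so the process is ergodic.

Conversely, for $z=(x,\theta)$ we have $\P_z[J_\infty\neq D]\leq\P_z[|X_t-x|\geq t]$ for all $t$. If the process is ergodic, the right side tends to zero as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ergodicity}]
Combine Proposition~\ref{prop:switching} and Theorem~\ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\eps>0$. By Lemma~\ref{lem:continuity} and Theorem~\ref{thm:ergodicity}, each $z$ has a neighbourhood $W$ such that $\sup_{w\in W}\tv{P_t(w,\cdot)-\pi}\leq2\eps$ for all large $t$. A compact set is covered by finitely many of these neighbourhoods, which proves the first claim.

Let $G$ be a shift-invariant event for the process in continuous time. Then
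\[
  \P_z[G]=\int P_t(z,dw)\,\P_w[G]\longrightarrow\P_\pi[G],
\]
so $\P_z[G]=\P_\pi[G]$ for every $z$. The martingale $\P_\pi[G\mid Z_s,\,s\leq t]=\P_{Z_t}[G]$ is thus constant, whence $\P_\pi[G]\in\{0,1\}$. Now take for $G$ the event that, for some $n$, $g(Z_s)$ is locally integrable on $[n,\infty)$ and $T^{-1}\int_n^Tg(Z_s)\,ds\to\pi(g)$. Invariant events being trivial, Birkhoff's ergodic theorem gives $\P_\pi[G]=1$, and so $\P_z[G]=1$ for every $z$. Taking $g=\1_B$ shows that every set $B$ with $\pi(B)>0$ is almost surely occupied for an infinite time, which is Harris recurrence.
\end{proof}

\end{document}
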